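\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cS{{\mathcal S}}
\newcommand\eps{\epsilon}
\newcommand\vf{\varphi}
\newcommand{\ee}{{\boldsymbol e}}
\newcommand{\ii}{{\boldsymbol i}}
\newcommand{\jj}{{\boldsymbol j}}
\newcommand{\pp}{{\boldsymbol p}}
\newcommand{\xx}{{\boldsymbol x}}
\newcommand{\nn}{{\boldsymbol 0}}
\newcommand{\st}{{\boldsymbol n}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof of a phase transition in a CML]{A short proof of the phase transition in a linearly coupled lattice of piecewise expanding maps}
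\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardet and Keller found a mixing continuous piecewise linear interval map whose planar lattice, coupled linearly to the north and east, has a phase transition. We give a short self-contained proof of their theorem. The local map can be taken to be an explicit zigzag, and the only analytic input is a one-dimensional Riemann sum estimate. Toom's contour construction is replaced by an induction that merges two sets at a time. The proof also applies to the original map.
\end{abstract}

\subjclass[2020]{37L40, 37L60, 82C20}
\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this note is to prove, by elementary means, the theorem of Bardet and Keller \cite{BK} that a coupled map lattice (CML) with linear nearest neighbour coupling can have a phase transition. Let $I=[-1,1]$, $\Lambda=\ZZ^2$ and $\Omega=I^\Lambda$. Given $\tau:I\to I$, put
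\begin{equation}
\label{eq:model}
(T\xx)_\ii=\tau(x_\ii),\qquad
(\Phi_\eps\xx)_\ii=(1-\eps)x_\ii+\frac\eps2(x_{\ii+\ee_1}+x_{\ii+\ee_2}),\qquad
T_\eps=T\circ\Phi_\eps,
\end{equation}
where $\ee_1,\ee_2$ is the standard basis of $\ZZ^2$.\footnote{The order of composition is immaterial. The maps $\Phi_\eps$ and $T$ induce mutually inverse bijections between the invariant measures of $T\circ\Phi_\eps$ and those of $\Phi_\eps\circ T$, and these preserve bounded variation by Lemma~\ref{lem:LY}.}
A \emph{test function} is a $C^1$ function of finitely many coordinates. For a finite signed Borel measure $\mu$ on $\Omega$ we write $|\mu|$ for its total variation norm and
\[
\Var\mu=\sup_{\ii\in\Lambda}\ \sup_{|\vf|\le1}\mu(\partial_\ii\vf),
\]
where $\vf$ runs over test functions. The measures with $\Var\mu<\infty$ form the space $BV_\Omega$.

\begin{thmm}[Bardet and Keller]
\label{theo:main}
Let $\tau$ be the continuous piecewise linear expanding map of section~\ref{sec:map}, or the map of \cite{BK}, which is recalled in section~\ref{sec:original}. There are $0<\eps_1<\eps_2<\eta$ with the following properties.
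\begin{enumerate}[a)]
\item If $\eps\in[0,\frac14]$, then $BV_\Omega$ contains a probability measure that is invariant under $T_\eps$ and under translations.
\item If $\eps\in[0,\eps_1]$, then $BV_\Omega$ contains no other $T_\eps$-invariant probability measure.
\item If $\eps\in[\eps_2,\eta]$, then $BV_\Omega$ contains two distinct $T_\eps$-invariant probability measures $\mu_\eps^\pm$, and $\mu_\eps^+\{x_\nn\le0\}=\mu_\eps^-\{x_\nn\ge0\}\le\frac16$.
\end{enumerate}
For the map of section~\ref{sec:map} one can take $\eps_2=\frac15$ and $\eta=\frac14$.
\end{thmm}

Gielis and MacKay \cite{GM} were the first to obtain phase transitions in CMLs from probabilistic cellular automata. Bardet and Keller saw that a linear coupling can imitate Toom's majority rule \cite{Toom} if the local map has so many branches that it resembles a random generator. We keep this idea. We also keep their use of the skew product structure of one-sided couplings, which goes back to \cite{KZ}. Later, de Maere \cite{dM} gave a different Peierls estimate for a discontinuous coupling of Stavskaya type. We know of no second proof of Theorem~\ref{theo:main}.

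The proof in \cite{BK} uses a rescaled high iterate of a Markov map and its spectral theory. It imports a) from \cite{KK,KL05}, b) from \cite{KL06}, and the combinatorial core of c) from \cite{LMS}. None of these results is needed below, for the following reasons.
\begin{itemize}
\item We prescribe the output distribution of each branch of $\tau$. A Riemann sum estimate then shows that a \emph{single} application of the Perron-Frobenius operator is close to an operator of rank two (Lemma~\ref{lem:rank-two}).
\item With this estimate, the decoupling and telescoping argument of Keller and Liverani \cite{KL06} becomes a one-step contraction.
\item We read the spin of a site after the coupling and before the local map. An error is then an event in one variable, and the exponential bound on errors is an induction for densities on $I$. In \cite{BK} it involves blocks of four sites, eight sublattices and three stages per time step.
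\item We prove the combinatorial lemma directly (Lemma~\ref{lem:toom}). Its statement and the three linear forms in its proof come from Toom \cite{Toom}, Berman and Simon \cite{BS} and G\'acs \cite{Gacs}; see also \cite{SST}. These authors build a contour or tree by tracing a wrong spin back in time. We go forward and merge two sets at a time, as is customary in bootstrap percolation \cite{AL}. This removes the spanning lemma, the cause graphs and the refinement procedure of \cite{Gacs}.
\end{itemize}

As in \cite{BK}, the loss of uniqueness is an effect of infinite volume and is not inherited from a bifurcation of the finite systems.

\begin{thmm}
\label{theo:finite}
Let $\tau$ be the map of section~\ref{sec:map}, let $\eps\in[0,\frac14]$, and let $\Lambda$ be an $L\times L$ square with periodic, fixed or free boundary conditions. Then $T_\eps$ has exactly one absolutely continuous invariant probability measure on $I^\Lambda$.
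\begin{enumerate}[i)]
\item This measure is mixing, and correlations of $C^1$ observables decay exponentially.
\item Its density is positive almost everywhere and has bounded variation, hence lies in $L^{1+1/(|\Lambda|-1)}$.
\end{enumerate}
\end{thmm}

The periodic case $L=1$ says that $\tau$ itself is mixing. Sections~\ref{sec:map}--\ref{sec:errors} contain the whole proof of Theorem~\ref{theo:main} for our map, and section~\ref{sec:finite} proves Theorem~\ref{theo:finite}. Section~\ref{sec:original} is needed only to obtain Theorem~\ref{theo:main} for the original map as well. The variant for analytic circle maps in \cite[section 7]{BK} is not discussed. Constants are not optimized.

\section{The single-site map}
\label{sec:map}

For $f\in L^1(I)$, let $\var f$ be the essential variation over $\RR$ of $f$ extended by zero. Thus
\[
\|f\|_1\le2\|f\|_\infty\le\var f,\qquad\text{and}\qquad\var(1_Zf)\le\var f\quad\text{for every interval }Z.
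\]
We fix $\alpha=10^{-49}$, the interval $J=[0.9,1]$ and the probability density $h=\frac\alpha2+10(1-\alpha)1_J$ on $I$. Put
\begin{equation}
\label{eq:constants}
h_\pm(x)=h(\pm x),\quad H=\var h,\quad\omega=\int\min(h_+,h_-),\quad\kappa=\frac{\min(\alpha^2,\omega)}{60H}.
\end{equation}
Here $1\le H\le20$ and $\omega=\alpha$, and we have
\begin{equation}
\label{eq:A1}\tag{A1}
\int_Jh\ge1-\alpha\qquad\text{and}\qquad\omega>0.
\end{equation}

Choose an odd integer $N\ge5H/\kappa$ and cut $I$ into $N$ \emph{cells} of length $2/N$. A cell with midpoint $m\neq0$ gets the label $\sign m$ if $|m|>0.64$, and the label $-\sign m$ otherwise. The central cell gets the label $+$. For $s=\pm$, let $A_s$ be the union of the cells labelled $s$, with endpoints assigned arbitrarily.

The map $\tau$ sends each cell homeomorphically onto $I$, and is alternately increasing and decreasing. On the central cell $\tau(x)=Nx$. On any other cell, with label $s$, it is the monotone map that carries the uniform distribution on the cell to the density $h_s$. Each of these branches has two linear pieces. So $\tau$ is continuous, piecewise linear and odd, and $|\tau'|\ge N/20\ge8$. Let $P$ be its Perron-Frobenius operator.

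\begin{lem}
\label{lem:rank-two}
For every $f$ of bounded variation,
\begin{equation}
\label{eq:A2}\tag{A2}
\sum_{s=\pm}\var\Big(P(1_{A_s}f)-h_s\int_{A_s}f\Big)\le\kappa\var f.
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be a noncentral cell with label $s$. Let $V_Z$ be the variation of $f$ in the interior of $Z$, and let $g$ be $f$ minus its mean over $Z$. Then $|g|\le V_Z$ on $Z$, and the definition of $\tau$ gives
\[
P(1_Zf)-h_s\int_Zf=P(1_Zg)=\frac2N\,h_s\cdot g\circ(\tau|_Z)^{-1}.
\]
By the product rule this has variation at most $\frac2N(HV_Z+\frac H2V_Z)=3HV_Z/N$. For the central cell $Z$, each of $P(1_Zf)$ and $h_+\int_Zf$ has variation at most $\frac HN\var f$. Since $\sum_ZV_Z\le\var f$, the total is at most $\frac{5H}N\var f$.
\end{proof}

So $\tau$ sends most of $A_s$ into $sJ$. The mass that misses this target is described by the operator
\[
Qf=\sum_{s=\pm}1_{I\setminus sJ}\,P(1_{A_s}f).
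\]

\begin{lem}
\label{lem:single}
For every $f$ of bounded variation,
\begin{enumerate}[a)]
\item $\var Pf\le H\|f\|_1+\kappa\var f$;
\item $\|Pf\|_1\le(1-\omega)\|f\|_1+\kappa\var f$ if $\int f=0$;
\item $\|Qf\|_1\le\alpha\|f\|_1+\kappa\var f$ and $\var Qf\le2H\|f\|_1+2\kappa\var f$.
\end{enumerate}
\end{lem}

\begin{proof}
Use \eqref{eq:A2} to replace $P(1_{A_s}f)$ by $h_s\int_{A_s}f$. This gives a). In b) the main term is $(h_+-h_-)\int_{A_+}f$, where $\|h_+-h_-\|_1=2(1-\omega)$ and $|\int_{A_+}f|\le\frac12\|f\|_1$. For c), use \eqref{eq:A1} and the fact that multiplication by $1-1_{sJ}$ at most doubles the variation.
\end{proof}

\section{The coupling: three neighbouring sites}
\label{sec:three}

Write $\phi_\eps(x,y,z)=(1-\eps)x+\frac\eps2(y+z)$, and put $\eps_2=\frac15$, $\eta=\frac14$. Let $\eps\in[\eps_2,\eta]$, $x\in J$ and $y,z\in J\cup(-J)$.
\begin{itemize}
\item If $y$ or $z$ lies in $J$, then $\phi_\eps\ge0.9-0.95\eps>0.66$, so $\phi_\eps\in A_+$.
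\item Otherwise $0.42<0.9-1.9\eps\le\phi_\eps\le1-1.9\eps\le0.62$, so $\phi_\eps\in A_-$.
\end{itemize}
The case $x\in-J$ is symmetric. Writing $\maj$ for the majority of three signs, we have shown that
\begin{equation}
\label{eq:A3}\tag{A3}
\phi_\eps(s_0J\times s_1J\times s_2J)\subseteq A_{\maj(s_0,s_1,s_2)}\qquad\text{for }\eps\in[\eps_2,\eta].
\end{equation}

\begin{rem}
\label{rem:used}
The next two sections apply to every odd continuous piecewise linear map $\tau$ without flat pieces for which \eqref{eq:A1}--\eqref{eq:A3} hold. Here $J\subset(0,1]$ may be any interval, $h$ any probability density of bounded variation, $I=A_+\cup A_-$ any Borel partition, and $0<\eps_2<\eta\le\frac14$. The constants $H,\omega,\kappa$ are always given by \eqref{eq:constants}.
\end{rem}

\section{The coupling: the whole lattice}
\label{sec:lattice}

We recall some standard facts on bounded variation, see \cite[chapter 3]{AFP}. If $\mu\in BV_\Omega$ and $\Gamma\subset\Lambda$ is finite, the marginal of $\mu$ on $I^\Gamma$ has a density $f_\Gamma$, and
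\[
|\mu|=\sup_\Gamma\|f_\Gamma\|_1,\qquad\Var\mu=\sup_\Gamma\max_{\ii\in\Gamma}\var_\ii f_\Gamma.
\]
Here $\var_\ii f$ is the variation of $f$ in $x_\ii$, integrated over the other variables. It is also the supremum of the $L^1$ norms of the difference quotients in $x_\ii$ of $f$, extended by zero. In particular $|\mu|\le\Var\mu$.

A \emph{coupling} is an affine map $\Psi:\Omega\to\Omega$ whose matrix $(a_{\ii\jj})$ has diagonal entries at least $\frac34$ and, in each row and each column, at most two further nonzero entries, all in $[0,\frac18]$. The maps $\Phi_\eps$ with $\eps\in[0,\frac14]$ are couplings. An asterisk denotes the push-forward of measures, which never increases $|\cdot|$. For $\pp\in\Lambda$, let $\cN_\pp$ be the space of those $\mu\in BV_\Omega$ that annihilate all bounded measurable functions not depending on $x_\pp$.

\begin{lem}[Lasota-Yorke inequality]
\label{lem:LY}
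Let $\mu\in BV_\Omega$ and let $\Psi$ be a coupling. Then
\begin{enumerate}[a)]
\item $\Var\Psi^*\mu\le2\Var\mu$;
\item $\Var T^*\mu\le H|\mu|+\kappa\Var\mu$;
\item if $\mu\in\cN_\pp$, then $T^*\mu\in\cN_\pp$ and $|T^*\mu|\le(1-\omega)|\mu|+\kappa\Var\mu$.
\end{enumerate}
Hence $\Var T_\eps^*\mu\le H|\mu|+2\kappa\Var\mu$ for $\eps\in[0,\frac14]$. The lattice $\Lambda$ may also be finite.
\end{lem}

\begin{proof}
a) Let $\vf$ be a test function with $|\vf|\le1$, and put $m_\ii=\Psi^*\mu(\partial_\ii\vf)$. Only finitely many $m_\ii$ are nonzero. If $|m_\jj|$ is maximal, the chain rule gives
\[
\Var\mu\ge|\mu(\partial_\jj(\vf\circ\Psi))|=\Big|\sum_\ii a_{\ii\jj}m_\ii\Big|\ge\big(\tfrac34-\tfrac14\big)|m_\jj|.
\]

b), c) The marginal density of $T^*\mu$ on $I^\Gamma$ arises from $f_\Gamma$ by applying $P$ in each variable. In a variable other than $x_\ii$, the operator $P$ contracts the $L^1$ norm and commutes with translations in $x_\ii$, so it does not increase $\var_\ii$. In the variable $x_\ii$ we use Lemma~\ref{lem:single}a and integrate over the other variables. This proves b). If $\mu\in\cN_\pp$ and $\pp\in\Gamma$, then $\int f_\Gamma\,dx_\pp=0$ almost everywhere, and the bound in c) follows in the same way from Lemma~\ref{lem:single}b. Finally, if $\vf$ does not depend on $x_\pp$, then neither does $\vf\circ T$.
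\end{proof}

\noindent\textbf{Proof of Theorem~\ref{theo:main}a.}\;
The translation invariant probability measures with $\Var\mu\le2H$ form a convex, weakly compact set. By Lemma~\ref{lem:LY} it is mapped into itself by $T_\eps^*$. It contains the product measure $\lambda$ with single-site density $h$. As $T_\eps$ is continuous, every weak limit point of
\begin{equation}
\label{eq:cesaro}
\frac1n\sum_{t=0}^{n-1}T_\eps^{*t}\lambda
\end{equation}
is a $T_\eps$-invariant element of this set.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{theo:main}b.}\;
Let $\eps\le\eps_1:=\kappa$. Put $\theta=\omega/(2H)\le\frac12$ and $\|\mu\|=|\mu|+\theta\Var\mu$. We first show that
\begin{equation}
\label{eq:decay}
|T_\eps^{*n}\mu|\le(1-\tfrac\omega2)^n\|\mu\|\qquad\text{for }\mu\in\cN_\pp.
\end{equation}
Let $\Psi_2=\Phi_\eps$. For $l=2,1$, obtain $\Psi_{l-1}$ from $\Psi_l$ by deleting the term $\frac\eps2x_\pp$ from the coordinate $\pp-\ee_l$. Then $\Phi_\eps^*\mu=\nu_0+\nu_1+\nu_2$, where
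\[
\nu_0=\Psi_0^*\mu\in\cN_\pp,\qquad\nu_l=\Psi_l^*\mu-\Psi_{l-1}^*\mu\in\cN_{\pp-\ee_l}\quad(l=1,2).
\]
Indeed, $x_\pp$ enters $\Psi_0$ only in the coordinate $\pp$, while $\Psi_l$ and $\Psi_{l-1}$ differ only in the coordinate $\pp-\ee_l$.

Write $V=\Var\mu$. We have $|\nu_0|\le|\mu|$, $\Var\nu_0\le2V$ and $\Var\nu_l\le4V$. For $l=1,2$ the maps $\Psi_{l,r}=r\Psi_l+(1-r)\Psi_{l-1}$, $0\le r\le1$, are couplings, and for a test function $\vf$
\[
\nu_l(\vf)=\frac\eps2\int_0^1\big(\Psi_{l,r}^*(x_\pp\mu)\big)(\partial_{\pp-\ee_l}\vf)\,dr.
\]
The product rule gives $\Var(x_\pp\mu)\le V+|\mu|\le2V$, so $|\nu_l|\le2\eps V\le2\kappa V$ by Lemma~\ref{lem:LY}a. We apply Lemma~\ref{lem:LY}c to $\nu_0$ and Lemma~\ref{lem:LY}b to all three measures:
\begin{align*}
\sum_{l=0}^2\|T^*\nu_l\|
&\le(1-\omega)|\mu|+6\kappa V+\theta\big(H|\mu|+4H\kappa V+10\kappa V\big)\\
&\le(1-\tfrac\omega2)|\mu|+13\kappa V\le(1-\tfrac\omega2)\|\mu\|,
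\end{align*}
because $13\kappa\le\theta/2$. The measures $T^*\nu_l$ add up to $T_\eps^*\mu$, and each lies again in one of the spaces $\cN_\ii$. Iteration gives \eqref{eq:decay}.

Now let $\mu$ be the difference of two invariant probability measures in $BV_\Omega$, and let $\vf$ be a test function with $|\vf|\le1$. The function $\psi=\vf\circ T_\eps^n$ depends only on sites $\pp_1,\dots,\pp_m$ with $m=O(n^2)$. Let $\mu_l$ be obtained from $\mu_0=\mu$ by integrating out the coordinates $\pp_1,\dots,\pp_l$ and replacing them by independent uniform ones. The uniform density on $I$ has variation $1$, so $|\mu_l|\le\Var\mu_l\le\Var\mu$. Moreover $\mu_{l-1}-\mu_l\in\cN_{\pp_l}$, and $\mu_m(\psi)=0$ because $\mu(\Omega)=0$. By \eqref{eq:decay},
\[
|\mu(\vf)|=|\mu(\psi)|\le\sum_{l=1}^m|(\mu_{l-1}-\mu_l)(\psi)|\le3m(1-\tfrac\omega2)^n\Var\mu.
\]
Letting $n\to\infty$ we get $\mu=0$.\qed

\medskip
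For part c) we need a combinatorial lemma in space-time $\ZZ^3=\Lambda\times\ZZ$. The \emph{parents} of a point $w$ are the three points $w+\st_k$, where
\[
\st_0=(\nn,-1),\qquad\st_1=(\ee_1,-1),\qquad\st_2=(\ee_2,-1).
\]
Two distinct points are \emph{adjacent} if one is a parent of the other, or if both are parents of the same point. This defines a graph of degree $12$.

\begin{lem}
\label{lem:toom}
Let $F\subseteq M\subset\ZZ^3$ be finite sets such that each point of $M\setminus F$ has at least two parents in $M$. Then each point of $M$ lies in a connected set $C\subseteq M$ with $\#C\le4\,\#(C\cap F)-3$.
\end{lem}

\begin{proof}
Define linear forms $L_0,L_1,L_2$ on the basis $\st_0,\st_1,\st_2$ by $L_j(\st_j)=-2$ and $L_j(\st_k)=1$ for $k\ne j$. Their sum is zero. Call a set $K\subseteq M$ \emph{explained} if every triple $w_0,w_1,w_2\in K$, with repetitions allowed, lies in a connected set $C\subseteq K$ such that
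\begin{equation}
\label{eq:explained}
\#C+\sum_jL_j(w_j)\le4\,\#(C\cap F)-3.
\end{equation}
For $w_0=w_1=w_2$ this is the inequality of the lemma, so it suffices to partition $M$ into explained sets. We use three rules.

(i) \emph{A single point of $F$ is an explained set.} This is clear.

(ii) \emph{If $K,K'$ are disjoint and explained, and $z\in K$, $z'\in K'$ are parents of the same point, then $K\cup K'$ is explained.} We need only consider a triple $(w_j)$ that meets both sets. Replace its points in $K'$ by $z$ to get a triple $(y_j)$ in $K$. Replace its points in $K$ by $z'$ to get a triple $(y'_j)$ in $K'$. Since $\sum_jL_j(z)=0$,
\[
\sum_jL_j(y_j)+\sum_jL_j(y_j')-\sum_jL_j(w_j)=\sum_{j:\,w_j\in K}L_j(z'-z)\ge-3,
\]
because the three numbers $L_j(z'-z)$ are $-3,0,3$ in some order. Let $C\ni z$ and $C'\ni z'$ be the sets provided for $(y_j)$ and $(y'_j)$. They are disjoint, and their union is connected and contains all $w_j$. Adding their two inequalities gives \eqref{eq:explained} for $C\cup C'$.

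(iii) \emph{If $K$ is explained and $w\in M\setminus K$ has two parents in $K$, then $K\cup\{w\}$ is explained.} Consider a triple in which $w$ occurs. Whenever $w_j=w$, replace $w_j$ by a parent $w+\st_k\in K$ with $k\ne j$. Each replacement raises $\sum_jL_j(w_j)$ by one. If $C$ is the set provided for the new triple, then $C\cup\{w\}$ is connected and satisfies \eqref{eq:explained} for the old one.

Now run through $M$ in order of increasing time, keeping the points seen so far partitioned into explained sets. A point of $F$ starts a new set by (i). Any other point has two parents that have already been seen. Merge their sets by (ii) if they differ, and add the point by (iii).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{theo:main}c.}\;
Let $\eps\in[\eps_2,\eta]$, let $\xx$ have law $\lambda$, and write $\xx^t=T_\eps^t\xx$ for $t\in\NN=\{0,1,\dots\}$. Define spins by
\[
\sigma_\ii^0=+,\qquad\sigma_\ii^{t+1}=s\quad\text{if }(\Phi_\eps\xx^t)_\ii\in A_s.
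\]
Call $(\ii,t)$ an \emph{error} if $x_\ii^t\notin\sigma_\ii^tJ$. In section~\ref{sec:errors} we show that, for every finite $W\subset\Lambda\times\NN$,
\begin{equation}
\label{eq:errors}
\lambda\{\text{all points of $W$ are errors}\}\le(2\alpha)^{\#W}.
\end{equation}

Suppose that $\sigma_\nn^t=-$. Let $M$ consist of $(\nn,t)$ and those of its ancestors in $\Lambda\times\NN$ that have spin $-$. No point of $M$ has time $0$. Let $F$ be the set of points of $M$ with an error among their parents. By \eqref{eq:A3}, a point of $M\setminus F$ carries the majority spin of its parents, so two of them lie in $M$. Lemma~\ref{lem:toom} gives a connected set $C\ni(\nn,t)$, of size $n$ say, with at least $n/4$ points in $F$. Every point is a parent of three points. Hence there are at least $n/12$ errors among the at most $3n$ parents of points of $C$.

There are at most $12^{2n}$ choices for $C$, because a walk around a spanning tree visits all of $C$ in $2n-2$ steps. Given $C$, there are at most $2^{3n}$ choices for the set of errors. As $(2\alpha)^{1/12}<10^{-4}$, we obtain from \eqref{eq:errors}
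\[
\lambda\{x_\nn^t\le0\}\le2\alpha+\lambda\{\sigma_\nn^t=-\}\le2\alpha+\sum_{n\ge1}\big(1152\cdot10^{-4}\big)^n<\frac16.
\]

Let $\mu_\eps^+$ be a limit point of \eqref{eq:cesaro}. The set $\{x_\nn<0\}$ is open, and $\mu^+_\eps\{x_\nn=0\}=0$ since $\mu_\eps^+\in BV_\Omega$. So $\mu_\eps^+\{x_\nn\le0\}\le\frac16$. As $T_\eps$ is odd, the image $\mu_\eps^-$ of $\mu_\eps^+$ under $\xx\mapsto-\xx$ is the required second measure. Finally $\eps_1<\eps_2$, since otherwise b) and c) would both apply to $\eps_2$.\qed

\section{The error estimate \eqref{eq:errors}}
\label{sec:errors}

We use induction on the number of sites that occur in $W$. Among them choose $\ii=(i_1,i_2)$ with $i_1+i_2$ minimal, and let $D=\{t:(\ii,t)\in W\}$. Condition on all initial coordinates other than $x_\ii$. The states and spins at a site $\jj$ depend only on the initial coordinates in $\jj+\NN^2$. So the conditioning determines the errors at all other sites of $W$, and also the numbers $b_t=\frac\eps2(x_{\ii+\ee_1}^t+x_{\ii+\ee_2}^t)$. What remains is the one-dimensional system
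\[
x_\ii^{t+1}=\tau\big((1-\eps)x_\ii^t+b_t\big),\qquad x^0_\ii\text{ has density }h.
\]
It suffices to show that this system makes errors at all times in $D$ with probability at most $(2\alpha)^{\#D}$.

Let $f_t$ be the unnormalized density of $x_\ii^t$ on the event that errors occur at all times in $D\cap[0,t]$, and let $p_t=(2\alpha)^{\#(D\cap[0,t])}$. We claim that
\begin{equation}
\label{eq:induction}
\|f_t\|_1\le p_t\qquad\text{and}\qquad\var f_t\le\frac{2H}\alpha\,p_t.
\end{equation}
This holds for $t=0$, where $f_0=1_{I\setminus J}h$ if $0\in D$, and $f_0=h$ otherwise. Assume it for $t$, and let $g$ be the image of the density $f_t$ under $x\mapsto(1-\eps)x+b_t$. Then $\|g\|_1\le p_t$ and
\[
\kappa\var g\le2\kappa\var f_t\le\alpha p_t.
\]
If $t+1\in D$, then $f_{t+1}=Qg$, and Lemma~\ref{lem:single}c gives $\|f_{t+1}\|_1\le2\alpha p_t=p_{t+1}$. Otherwise $f_{t+1}=Pg$ and $\|f_{t+1}\|_1\le p_t=p_{t+1}$. In both cases Lemma~\ref{lem:single} gives
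\[
\var f_{t+1}\le2Hp_t+2\alpha p_t\le4Hp_t\le\frac{2H}\alpha\,p_{t+1}.
\]
This proves \eqref{eq:induction}, hence \eqref{eq:errors}, and completes the proof of Theorem~\ref{theo:main} for the map of section~\ref{sec:map}.

\section{Phase transition, not bifurcation}
\label{sec:finite}

\noindent\textbf{Proof of Theorem~\ref{theo:finite}.}\;
With each of the boundary conditions, $\Phi_\eps$ is a coupling: a missing neighbour is replaced by a constant in $I$, or by the site itself, or is dropped. So Lemma~\ref{lem:LY} applies to the Perron-Frobenius operator $\cL$ of $T_\eps$. We use the following standard consequence of the theorem of Ionescu Tulcea and Marinescu \cite{ITM}, see \cite{HK,KL05}. \emph{If a Perron-Frobenius operator on a cube satisfies $\Var\cL f\le a\Var f+b\|f\|_1$ with $a<1$, then for some $r\ge1$ the powers $\cL^{rn}$ converge exponentially fast, in the operator norm on $BV$, to a projection onto the fixed space of $\cL^r$.}

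It is enough to prove that
\begin{equation}
\label{eq:positive}
\text{every probability density $g\in BV$ with $\cL^rg=g$ is positive a.e.}
\end{equation}
Indeed, if $\cL^rf=f$, then $\cL^r|f|\ge|f|$ with equal integrals, so the positive and negative parts of $f$ are fixed too. By \eqref{eq:positive} one of them vanishes. Hence the fixed space is spanned by one positive density $g$, we have $\cL g=g$, and $\cL^nf\to g\int f$ exponentially fast for $f\in BV$. By approximation, the convergence holds in $L^1$ for all $f\in L^1$. This gives uniqueness and mixing, and the choice $f=\vf g$ gives the decay of correlations. The integrability of $g$ is Sobolev's inequality.

To prove \eqref{eq:positive} we follow the strategy of \cite{Ke97,BK}: the set $B=\{g>0\}$ contains a cube up to a null set, and cubes grow. We use the maximum norm and write $m$ for Lebesgue measure. The linear part of $\Phi_\eps$ has norm at most $1$, and by diagonal dominance its inverse has norm at most $2$.

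\emph{Cubes grow.} If $R\subseteq I^\Lambda$ is a cube of side $\ell$, then $\Phi_\eps R$ contains a cube of side $\ell/2$. An interval of length $\ell/2$ contains a whole cell or a piece of a cell of length $\ell/4$. Since $|\tau'|\ge8$, the set $T_\eps R$ contains a cube of side $\min(2,2\ell)$. So $T_\eps^nR=I^\Lambda$ for all large $n$. Also $T_\eps$ maps null sets to null sets, and $T_\eps^rB\subseteq B$ up to a null set. It remains to find a cube in $B$.

\emph{$B$ contains a cube.} Let $Z_n(\xx)$ be the set of points that use the same linear pieces of $\tau$ as $\xx$, at all sites, during the first $n$ steps. On this set each of the $n$ steps is affine and expands distances by a factor of at least $2$. For $\rho>0$, let $G_n$ be the set of all $\xx$ such that, for $0\le k<n$, every coordinate of $\xx^k$ and of $\Phi_\eps\xx^k$ has distance more than $\rho2^{k-n}$ from $\pm1$ and from the break points of $\tau$. By Lemma~\ref{lem:LY} these coordinates have uniformly bounded densities under $g\,dm$. So we can fix $\rho$ such that $\int_{G_n}g\,dm\ge\frac12$ for all $n$. If $\xx\in G_n$, the cube of radius $\rho$ around $\xx^n$ can be pulled back step by step along the orbit without meeting a break point or leaving $I^\Lambda$. It is therefore contained in $T_\eps^nZ_n(\xx)$.

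Let $q_n(\xx)=m(Z_n(\xx)\setminus B)/m(Z_n(\xx))$. As the diameters of the sets $Z_n(\xx)$ tend to zero uniformly, $q_n\to1-1_B$ in $L^1(m)$. Hence $q_n\to0$ in probability under $g\,dm$, and there are $\xx_n\in G_n$ with $q_n(\xx_n)\to0$. Take $n$ divisible by $r$. Since $T_\eps^n$ is affine on $Z_n(\xx_n)$, we obtain cubes $R_n$ of radius $\rho$ with $m(R_n\setminus B)\le q_n(\xx_n)\,m(I^\Lambda)\to0$. The limit $R$ of a convergent subsequence of these cubes satisfies $m(R\setminus B)=0$.\qed

\section{The phase transition for the map of Bardet and Keller}
\label{sec:original}

We recall the map of \cite{BK} and check the conditions of Remark~\ref{rem:used}. Fix
\begin{equation}
\label{eq:parameters}
0<\eta<\frac14,\qquad\frac{\eta^3}{2-4\eta}<\delta<\frac{\eta^3-3\eta^2+\eta}{4-2\eta},
\end{equation}
and put $a=1-4\eta$, $b=1-2\eta-4\delta$, $c=b+\delta$, $d=c+\delta$, $v=1-\eta$, $u=v^2$. For $0<\gamma<\delta$, let $\tilde\tau$ be the odd map that interpolates linearly the values
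\[
\begin{array}{c|cccccccccc}
x&0&a&b&c&d&d+\gamma&d+2\gamma&u&v&1\\\hline
\tilde\tau(x)&0&-u&-c&c&v&c&d&u&c&-v
\end{array}
\]
The map in question is $\tau=\hat\tau^3$ with $\hat\tau=v^{-1}\tilde\tau^k$, where first $\gamma$ is chosen small and then $k$ large. Let $\tilde P$ and $\hat P$ be the Perron-Frobenius operators of $\tilde\tau$ and $\hat\tau$. We take $J=[d/v,v]\subset[c,v]$, $A_+=\{\tilde\tau^k>0\}$ and $A_-=I\setminus A_+$.

\medskip
\noindent\textbf{Proof of \eqref{eq:A3}.}\;
This is the computation of \cite[section 3]{BK}. Let $x\in J$ and $y,z\in J\cup(-J)$. Always $\phi_\eps\le v$. If $y$ or $z$ lies in $J$, then $\phi_\eta\ge d-\eta(u-d)/(2v)>c$ by the lower bound on $\delta$. Otherwise $a<d-\eta v\le\phi_\eta\le u-\eta d/v<b$ by the upper bound. The strict inequalities persist for $\eps$ in an interval $[\eps_2,\eta]$. Now $\tilde\tau$ preserves each of $\pm[c,v]$ and maps $[a,b]$ into $-[c,v]$. Together with the symmetry this gives \eqref{eq:A3}.\qed

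\medskip
\noindent\textbf{Proof of \eqref{eq:A1} and \eqref{eq:A2}.}\;
We have $|\tilde\tau'|>1$ outside $\pm[a,b]$ and $\pm[u,v]$. An orbit visits $\pm[a,b]$ at most once. Each visit to $\pm(u,v)$ after the first directly follows a visit to $\pm[c,d+\gamma]$, and these two steps together expand by at least $\frac{v-c}{d-c}\cdot\frac{u-c}{v-u}>1$. Hence $\beta_n:=\inf|(\tilde\tau^n)'|\to\infty$.

The interpolation points and their negatives define a Markov partition. On the space $\cS$ of its step functions, $\tilde P$ acts as a finite Markov chain. The table shows that $\pm[c,v]$ are closed aperiodic classes and that all other states are transient. Let $g_\pm(x)=g_+(\pm x)$ be the two stationary densities. The density $g_+$ is a positive constant on each of $[c,d]$, $[d,u]$, $[u,v]$. In one step, at most the fraction $2\gamma/(u-d)$ of $[d,u]$ leaves this interval, and at least the fraction $(u-d)/(v-c)$ of each of the other two enters it. These flows balance, so $\int_d^ug_+\ge1-\alpha/3$ for all small $\gamma$. Fix such a $\gamma$.

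Let $E_nf$ be obtained by averaging $f$ over each $n$-cylinder of the Markov partition. As $\tilde\tau^n$ is linear on these cylinders, the argument of Lemma~\ref{lem:rank-two} gives $\var\tilde P^n(f-E_nf)\le3\beta_n^{-1}\var f$. The function $\tilde P^nE_nf$ lies in the finite-dimensional space $\cS$ and has $L^1$ norm at most $\|f\|_1$. In particular the powers of $\tilde P$ are uniformly bounded for the norm $\var$. Write $\approx$ for equality up to a term of variation $o(1)\var f$ as $k\to\infty$, uniformly in $f$. Taking $n=\lfloor k/2\rfloor$ and running the finite chain for the remaining $k-n$ steps, we see that $\tilde P^kf\approx\ell_+g_++\ell_-g_-$ for some numbers $\ell_\pm$ depending on $f$ and $k$. Restriction to the two halves of $I$ gives $\tilde P^k(1_{A_s}f)\approx\ell_sg_s$, and integration shows that $\ell_s$ may be replaced by $\int_{A_s}f$. After rescaling,
\begin{equation}
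\label{eq:hat}
\hat P(1_{A_s}f)\approx\hat g_s\int_{A_s}f,\qquad\text{where }\hat g_s(x)=v\,g_s(vx).
\end{equation}

Almost every $\tilde\tau$-orbit is absorbed in $\pm[c,v]$, so $\int_{A_-}\hat g_+$ has a limit $p$ as $k\to\infty$. Points near $1$ are absorbed in $-[c,v]$, and $J\subseteq A_+$. Since $\hat g_+>0$ near $1$ and $\int_J\hat g_+=\int_d^ug_+$, we get $0<p\le\alpha/3$. By \eqref{eq:hat} and symmetry, $\hat P\hat g_\pm\to(1-p)\hat g_\pm+p\hat g_\mp$ in variation. Applying $\hat P$ twice more to \eqref{eq:hat} therefore gives
\[
P(1_{A_s}f)\approx h_s\int_{A_s}f,\qquad h=(1-q)\hat g_++q\hat g_-,\quad q=2p(1-p).
\]
We have $\int_Jh\ge(1-\frac{2\alpha}3)(1-\frac\alpha3)\ge1-\alpha$ and $\omega=2q>0$, which is \eqref{eq:A1}. The density $h$, and with it $\kappa$, does not depend on $k$. So \eqref{eq:A2} holds for all large $k$, and Theorem~\ref{theo:main} follows for this map too.\qed

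\end{document}
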